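# Phase chimera states: almost global attraction and its sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globally coupled identical Stuart-Landau oscillators have a continuum of states with zero mean field, among them the phase chimeras of Zajdela and Abrams. Linear theory shows only that these states are neutrally stable. We prove that they attract almost every initial condition, in an explicit parameter region that does not depend on the number of oscillators. If a fraction $x<1/2$ of the oscillators starts locked, almost every such solution converges exponentially to a phase chimera with exactly that locked group. We also find the threshold for almost global attraction to leading order at weak coupling: synchrony must be unstable and the splay state stable. The proofs rest on an exact identity for a logarithmic pair energy.

---

A population of identical oscillators can split into a coherent and an incoherent part. Such chimera states were first described for nonlocal coupling [1, 2]. They were later found in the globally coupled Stuart-Landau system [3],

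$$\dot W_j=W_j-(1+iC_2)|W_j|^2W_j+K(1+iC_1)(\bar W-W_j),\tag{1}$$

where $j=1,\dots,N$, $0<K<1$, and $\bar W=\langle W_j\rangle$ is the population mean.

Zajdela and Abrams [4] identified the *phase chimera* in Eq. (1). In this state all amplitudes equal $\sqrt{1-K}$, the mean field vanishes, one group shares a phase, and the other phases are scattered. Building on [5, 6], they located the region where it is linearly neutrally stable. They asked why such a state is so easily observed, and whether it has a basin of attraction within a restricted manifold.

States with zero mean field have long been seen to attract solutions in simulations [7, 8]. To our knowledge, their analysis has remained local [4–7] or relied on truncated phase reductions [8]. Here we prove global results for Eq. (1) itself, which answer both questions at weak coupling.

**Balanced states**—Put $W_j(t)=\sqrt{1-K}\,e^{i\Omega t}z_j((1-K)t)$ with $\Omega=K(C_2-C_1)-C_2$. Then

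$$\dot z_j=-\omega u_jz_j+h,\qquad u_j=|z_j|^2-1,\qquad h=\kappa H,\qquad H=\langle z_j\rangle,\tag{2}$$

where $\omega=1+ic$, $c=C_2$, and $\kappa=K(1+iC_1)/(1-K)$. A state is *balanced* if $H=0$ and all $|z_j|=1$. Balanced states are equilibria of Eq. (2). They include the phase chimeras and the splay states, whose phases are equally spaced.

Write $\beta=\kappa/\omega=-a+ib$ and define

$$\Gamma=\frac{2a}{|\beta|^2}=\frac{-2(1+C_1C_2)(1-K)}{K(1+C_1^2)}.$$

Synchrony is linearly stable when $\Gamma<1-K$ and unstable when $\Gamma>1-K$ (see [5, 7] or Eq. (2) of [8]). By *weak coupling* we mean

$$|\kappa|\le\tfrac1{20},\qquad|\omega\kappa|\le\tfrac1{10}.\tag{3}$$

Split the population into $n$ groups with fractions $x_1,\dots,x_n$. The states in which each group shares one value form an invariant *cluster subspace* $\mathbb C^n$. There Eq. (2) holds with $j$ labeling groups and $\langle f_j\rangle=\sum_jx_jf_j$. Groups of size one give the full space. "Almost every" refers to Lebesgue measure on the subspace in question.

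**Basin of attraction**—Our first result applies to all of these subspaces at once.

**Theorem 1.** *Assume (3) and $\Gamma\ge4(1+C_2^2)$. Fix any $N$ and any cluster subspace with all $x_j<1/2$.*

*(a) Almost every solution in the subspace converges exponentially to a balanced state in which the $n$ groups have $n$ different phases.*

*(b) Each such initial condition has a neighborhood in $\mathbb C^N$ in which every solution converges to a balanced state. The limit depends continuously on the initial condition.*

For fixed $C_1,C_2$ with $1+C_1C_2<0$, the hypotheses hold for all $K$ below an explicit bound. For the values $C_1=-C_2=1.4$ used in [4], they hold for $K\le0.028$.

Taking one group of fraction $x$ and leaving the other oscillators single, we see that phase chimeras have a basin of full measure in that subspace. The condition $x<1/2$ is optimal. No balanced state exists for $x>1/2$, and for $x=1/2$ only the antiphase two-cluster state remains.

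**Sharp threshold**—In the full space we can determine the best constant.

**Theorem 2.** *Let*

$$\Gamma_c=\max\Big\{1,\ \frac{C_2^2-1}{2}\Big\}.$$

*For all $\bar c,\eta>0$ there is $\kappa_0>0$, independent of $N$, such that the following hold when $|C_2|\le\bar c$ and $|\kappa|\le\kappa_0$.*

*(a) If $\Gamma\ge\Gamma_c+\eta$, then for every $N\ge3$ almost every solution converges exponentially to a balanced state with distinct phases.*

*(b) If $\Gamma\le\Gamma_c-\eta$, this statement is false. Either synchrony attracts an open set for every $N$, or the splay state is unstable for every $N\ge3$ and, for $N=3$, almost no solution converges to a balanced state.*

The two entries of $\Gamma_c$ are the leading-order linear stability boundaries of synchrony and of the splay state. Once both are passed, no other state has a basin of positive measure.

On the line $C_2=-C_1$ studied in [4], put $C_1^2=1+\sigma K$ and let $K\to0$. Then $\Gamma\to\sigma$, so almost global attraction holds for $\sigma>1$ and fails for $\sigma<1$. The proof of Theorem 2 is in the Supplemental Material (SM).

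**Stability analysis**—We first turn linear stability into nonlinear stability. This step does not need weak coupling. Let $\delta=\langle z_j^2\rangle$ and

$$\Delta=(2-\operatorname{Re}\kappa)^2a+(2-\operatorname{Re}\kappa)\,b\operatorname{Im}\kappa-|\omega|^2b^2 .$$

**Lemma 1.** *Suppose $\operatorname{Re}\kappa<2$ and $\Delta>0$. Fix a compact set of balanced states with $|\delta|<1$. A solution starting at a sufficiently small distance $r$ from this set converges exponentially to a balanced state and travels a total distance $O(r)$.*

*Proof.* Let $P=\langle u_jz_j\rangle$ and $y=(H,P,u_1,\dots,u_n)$. From Eq. (2),

$$\dot u_j=-2(1+u_j)u_j+2\operatorname{Re}(hz_j^*),\tag{4}$$

$$\dot H=\kappa H-\omega P,\qquad\dot P=-2P+\kappa H+\delta\kappa^*H^*+O(|y|^2).\tag{5}$$

Thus $\dot y=\mathsf M(z)y+O(|y|^2)$ and $\dot z=O(|y|)$, with $\mathsf M$ block triangular. The eigenvalues of $\mathsf M$ are $-2$ and the roots of

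$$\chi(\lambda)\tilde\chi(\lambda)-|\omega\kappa\delta|^2,\qquad\chi(\lambda)=\lambda^2+(2-\kappa)\lambda-\omega^*\kappa,$$

where $\tilde\chi$ has the conjugate coefficients. By the Routh-Hurwitz criterion for a complex quadratic, both roots of $\chi$ lie in the left half-plane when $\Delta>0$. One root lies in the right half-plane when $\Delta<0$.

Write the quartic as $\lambda^4+a_1\lambda^3+\dots+a_4$. Only $a_4=|\omega\kappa|^2(1-|\delta|^2)$ depends on $\delta$. The Routh-Hurwitz conditions are

$$a_1>0,\qquad a_1a_2>a_3,\qquad a_3(a_1a_2-a_3)>a_1^2a_4>0 .$$

They hold at $\delta=0$, and hence for all $|\delta|<1$.

Near the compact set, let $\mathsf S(z)$ be the smooth positive definite solution of $\mathsf M^T\mathsf S+\mathsf S\mathsf M=-\mathrm{Id}$. Then $V=y^T\mathsf Sy$ satisfies $\dot V\le-|y|^2+O(|y|^3)$. While the solution stays near the set, $y$ therefore decays exponentially from its initial size $O(r)$. Hence $\int|\dot z|\,dt=O(r)$, and the solution never leaves the neighborhood. ∎

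**Energy identity**—Consider two oscillators $z,z'$ obeying Eq. (2) with forcings $h,h'$. Put

$$d=z-z',\quad m=z+z',\quad U=u-u'=\operatorname{Re}(md^*),\quad\bar u=\tfrac12(u+u').$$

Subtracting their equations gives

$$\begin{aligned}\dot d&=-\omega\big(\bar ud+\tfrac12Um\big)+h-h',\\ \dot U&=-2(1+2\bar u)U+\operatorname{Re}\big[(h+h')d^*+(h-h')m^*\big].\end{aligned}\tag{6}$$

For two groups $z=z_j$ and $z'=z_k$ of one solution, $h=h'$. If $d\ne0$ initially, then $d\ne0$ always. Let $\hat d=d/|d|$, and define real numbers $q=q_{jk}$ and $p$ by $q+ip=m\hat d^*$. Then $q=U/|d|$, and

$$\frac{\dot d}{d}=-\omega\big[\bar u+\tfrac12q(q+ip)\big],\qquad\dot q=-\Lambda q+2\operatorname{Re}(h\hat d^*),\tag{7}$$

where $\Lambda=2+3\bar u-\frac12q(q-cp)$.

Call a solution *regular* if its groups are distinct and, after a finite time,

$$0.97\le|z_j|\le1.03,\qquad|\omega q_{jk}|\le0.15\qquad\text{for all }j\ne k.\tag{8}$$

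**Lemma 2.** *Under (3), almost every solution in any cluster subspace is regular.*

The proof is in the SM. From now on we take a regular solution and shift time so that (8) holds for $t\ge0$. Then $|u_j|\le0.061$, $|m|\le2.06$ and $\Lambda\ge1.65$.

Using $4z_jz_k=m^2-d^2$ and $|m|^2+|d|^2=4(1+\bar u)$, we find

$$\Xi:=-z_jz_k\hat d^{*2}=1+\bar u-\tfrac12q(q+ip).\tag{9}$$

In particular $|\Xi-1|<1/4$. So $-d^2/(z_jz_k)=|d|^2/\Xi$ stays in the right half-plane, and the principal logarithm defines

$$L_{jk}=\operatorname{Re}\Big[\frac1\omega\log\frac{-(z_j-z_k)^2}{z_jz_k}\Big]=\frac{2\log|z_j-z_k|}{|\omega|^2}+\text{(a bounded term)}.$$

The derivative of the logarithm is $2\dot d/d-\dot z_j/z_j-\dot z_k/z_k$. By Eqs. (2) and (7) the terms in $\bar u$ cancel, leaving the exact identity

$$\dot L_{jk}=-q_{jk}^2-\operatorname{Re}\Big[\beta H\Big(\frac1{z_j}+\frac1{z_k}\Big)\Big].$$

Choose symmetric weights $w_{jk}>0$, for $j\ne k$, with $\sum_{k\ne j}w_{jk}=x_j$. In the full space we take $w_{jk}=1/[N(N-1)]$.

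Such weights exist whenever all $x_j<1/2$. Take $w_0>0$ so small that each $x_j-(n-1)w_0$ is positive and less than half the sum of these numbers. Form a circle from arcs of these lengths. Let $w_{jk}$ be $w_0$ plus the length of the part of arc $j$ that is antipodal to arc $k$.

The energy $E=\sum_{j\ne k}w_{jk}L_{jk}$ is bounded above. Since $1/z_j=z_j^*-u_j/z_j$, it satisfies

$$\dot E=2a|H|^2+2\operatorname{Re}\big[\beta H\langle u_j/z_j\rangle\big]-\sum_{j\ne k}w_{jk}q_{jk}^2 .\tag{10}$$

Write $\|f\|^2=\int_0^T|f|^2dt$. Constants $C'$ may depend on the solution and the parameters, but not on $T$.

**Lemma 3.** *Suppose (3) holds, $\Delta>0$, and a regular solution satisfies*

$$E(T)-E(0)\ge\mu\|H\|^2-C'(1+\|H\|)\tag{11}$$

*for some $\mu>0$ and all $T$. Then it converges exponentially to a balanced state with $n$ different phases.*

*Proof.* Since $E$ is bounded above, $\int_0^\infty|H|^2dt<\infty$. As $\dot H$ is bounded, $H\to0$. Then $u_j\to0$ by Eq. (4).

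Inequality (11) also bounds $E$ below. Each $L_{jk}$ is bounded above and has positive weight, so each is bounded below. The distances $|z_j-z_k|$ therefore stay away from zero.

The limit set thus consists of balanced states with $n\ge3$ different phases. Such states have $|\delta|<1$, so Lemma 1 applies. ∎

*Proof of Theorem 1.* By Eqs. (4), (7) and (8),

$$\tfrac{d}{dt}|u_j|\le-1.88|u_j|+2.06|h|,\qquad\tfrac{d}{dt}|q_{jk}|\le-1.65|q_{jk}|+2|h|.\tag{12}$$

Young's convolution inequality gives

$$\|u_j\|\le1.1|\kappa|\,\|H\|+C',\qquad\|q_{jk}\|\le1.22|\kappa|\,\|H\|+C'.\tag{13}$$

Integrate Eq. (10), using the Cauchy-Schwarz inequality and $|\beta|\le|\kappa|$. Since $2.2/0.97+1.22^2<3.8$, we obtain (11) with $\mu=2a-3.8|\kappa|^2$.

The hypothesis on $\Gamma$ says that $a\ge2|\kappa|^2$, so $\mu>0$. Also $1.95\le2-\operatorname{Re}\kappa\le2$ and $|\omega b|\le|\kappa|$, so $\Delta\ge3.8a-3|\kappa|^2>0$. Lemmas 2 and 3 now give (a). Part (b) follows from Lemma 1, applied in $\mathbb C^N$ at the limit state, together with continuous dependence on initial data. ∎

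**Minimal and multitailed phase chimeras**—Under the hypotheses of Theorem 1, almost every solution with $N=3$ tends to a splay state. With $N=5$ and one locked pair, almost every solution tends to a phase chimera with $x=2/5$. Lemma 1 places no condition on the arrangement of the unlocked oscillators beyond $|\delta|<1$. It therefore also gives nonlinear stability of the multitailed states of [4].

Theorem 1 also describes how phase chimeras arise. In the full space their basin has measure zero, because almost every limit has distinct phases. By part (b), however, a group that starts nearly locked ends nearly locked. Approximate phase chimeras are thus reached from an open set of initial conditions.

**Conclusions**—At weak coupling, the neutral directions of a phase chimera lie along a family of states that attracts almost every solution. To leading order, this holds for all $N\ge3$ exactly when synchrony is unstable and the splay state is stable.

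Some questions remain open. The value $K=0.25$ simulated in [4] is covered by Lemma 1 but not by our global theorems. Theorem 2 leaves undecided a window around $\Gamma_c$, which shrinks as $\kappa\to0$. The best constant inside a cluster subspace is also unknown.

---

# Supplemental material

## EXCLUDING EXCEPTIONAL SOLUTIONS

We prove Lemma 2. Derivatives of moduli and maxima are right derivatives. The time-$t$ map is a diffeomorphism onto an open set, so the solutions that meet a given null set at some integer time form a null set.

*Amplitudes.* The largest modulus $r$ satisfies $\dot r\le r(1.05-r^2)$, so eventually $r\le1.03$. Then $|h|\le1.03|\kappa|$, and

$$\tfrac d{dt}|z_j|\ge|z_j|(1-|z_j|^2)-1.03|\kappa|>0\qquad\text{for }1.2|\kappa|\le|z_j|\le0.97 .$$

So each group either stays *trapped* in the disk $|z_j|\le1.2|\kappa|$, or enters the annulus $0.97\le|z_j|\le1.03$ and remains there.

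*Comparing two solutions.* Take two solutions for which, at all $t\ge0$, the same groups are trapped and all others lie in the annulus. Apply Eq. (6) to the two copies of group $l$. Set $\rho_l=|d_l|$ if $l$ is trapped, and $\rho_l=|d_l|+0.6|\omega U_l|$ otherwise. Let $\rho=\max_l\rho_l$, so that $|h-h'|\le|\kappa|\rho$.

In the annulus, (3) gives

$$\tfrac d{dt}|d_l|\le0.061|d_l|+1.03|\omega U_l|+0.05\rho,\qquad\tfrac d{dt}|\omega U_l|\le-1.75|\omega U_l|+0.412\rho .$$

Hence

$$\dot\rho_l\le0.36\rho.\tag{S1}$$

For a trapped group, $-\bar u\ge0.9964$ and $\frac12|\omega||m|^2\le0.0144$. Hence

$$\dot\rho_l\ge0.98\rho_l-0.05\rho.\tag{S2}$$

*Trapping has measure zero.* Suppose the two initial conditions differ, but only in trapped coordinates. By (S1) and (S2), the maximum $\rho$ is always attained at a trapped group and grows at least like $e^{0.93t}$. This contradicts boundedness. The untrapped coordinates therefore determine the trapped ones, and Fubini's theorem shows that such initial conditions form a null set. We may now assume that all groups lie in the annulus.

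*A dichotomy for pairs.* Fix $j\ne k$ with $z_j\ne z_k$, and let $Y=|\omega q_{jk}|$. Since $|q-cp|\le|\omega||m|$, Eq. (7) gives

$$\Lambda\ge1.81-1.03Y,\qquad\dot Y\le-(1.81-1.03Y)Y+0.206 .$$

The last expression is negative on $[0.15,1]$. So either $Y\le0.15$ eventually, or $Y\ge1$ for all $t\ge0$.

In the second case $|d|\le|\omega U|$, and Eq. (6) gives $\frac d{dt}|U|\le-1.54|U|$. Therefore

$$|d(t)|\le2.06|\omega|\,|d(0)|\,e^{-1.54t}.\tag{S3}$$

*The second case has measure zero.* Take two such solutions, with pair differences $d$ and $\tilde d$. Suppose their initial data have the same $z_j+z_k$ and the same remaining coordinates, while $\tilde d(0)=e^{i\phi}d(0)$ with $|\phi|\le\pi/2$.

By Eq. (6), $\dot d=\mathsf Ad$, where $\mathsf A$ is the real linear map

$$\mathsf Ad=-\omega\big[\bar ud+\tfrac12m\operatorname{Re}(md^*)\big],\qquad\operatorname{tr}\mathsf A=-2\bar u-\tfrac12|m|^2\ge-2.25 .$$

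By (S1), the maps of the two solutions satisfy $|\tilde{\mathsf A}-\mathsf A|\le C|d(0)||\phi|e^{0.36t}$. Here $C$ depends only on the parameters.

The Wronskian $\mathcal W=\operatorname{Im}(d^*\tilde d)$ obeys

$$\dot{\mathcal W}=(\operatorname{tr}\mathsf A)\,\mathcal W+\operatorname{Im}\big[d^*(\tilde{\mathsf A}-\mathsf A)\tilde d\big].$$

By (S3), $|d\tilde d|\le C|d(0)|^2e^{-3.08t}$. Since $3.08>2.25+0.36$, we can multiply by $\exp(-\int_0^t\operatorname{tr}\mathsf A)$ and integrate to infinity. This yields

$$|d(0)|^2|\sin\phi|=|\mathcal W(0)|\le C|d(0)|^3|\phi| .$$

If $|d(0)|$ is below a fixed small constant, this forces $\phi=0$. Each small circle $|d|=\text{const}$, with the other coordinates fixed, thus contains only finitely many exceptional points. By Fubini's theorem these points form a null set. By (S3), every solution in the second case eventually lies in this set. This proves Lemma 2. ∎

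## DETERMINING THE SHARP THRESHOLD

### An inequality for phase oscillators

For phases $\theta_1,\dots,\theta_N$, put $v_j=e^{i\theta_j}$ and

$$Z=\langle v_j\rangle,\quad Q=\langle v_j^2\rangle,\quad D=Q-Z^2=\langle(v_j-Z)^2\rangle,\quad A+iB=Z^{*2}D .$$

Note that $|D|\le1$. Let $X=\sum_j\operatorname{Re}(Zv_j^*)\,\partial/\partial\theta_j$ generate the cosine-coupled flow. Then $XZ=\frac i2(Z+Z^*Q)$, and so

$$X|Z|^2=-B.\tag{S4}$$

Thus $B$ averages to zero along this flow. The next lemma shows that the average of $A$ is nonpositive, uniformly in $N$.

**Lemma 4.** *For each $S\ge1$ there are a constant $C_S$, independent of $N$, and a smooth function $G(\theta)$ such that*

$$A\le XG+3S^{-1/2}|Z|^2,\qquad|\partial G/\partial\theta_j|\le C_S|Z|/N .$$

*Proof.* Evolve the phases in an auxiliary time $s$ by the repulsive Kuramoto flow $\theta_j'=-\operatorname{Im}(Zv_j^*)$. Write $Z_0$ for the initial value of $Z$. Then

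$$v_j'=-\tfrac12(Z-Z^*v_j^2),\qquad Z'=-\tfrac12(Z-Z^*Q).$$

Since $|Q|\le1$, the modulus $|Z|$ is nonincreasing. Set

$$\Phi(s)=\int_0^s|Z|^2,\qquad G=-\int_0^S\Big(1-\frac sS\Big)e^{-\Phi}B\,ds .$$

The Jacobian of the auxiliary vector field has absolute column sums at most 2, so $\sum_l|\partial\theta_l(s)/\partial\theta_j(0)|\le e^{2s}$. Each partial derivative of $B$ and of $|Z|^2$ is $O(|Z|/N)$. The gradient bound follows.

The first inequality is trivial if $Z_0=0$, so assume $Z_0\neq0$. Let $\partial$ denote the derivative with respect to the initial phases in the direction $X$. Substitution in the variational equation shows that $\partial\theta_j=\operatorname{Im}(\xi v_j^*)+\varphi$, where

$$\xi'=-\tfrac12(\xi-\xi^*Q),\quad\xi(0)=iZ_0,\qquad\varphi'=\operatorname{Im}(\xi Z^*),\quad\varphi(0)=0 .$$

In particular $|\xi|\le|Z_0|$. The common rotation $\varphi$ does not change $B$ or $|Z|$, so we omit it. With $M=\langle(v_j-Z)v_j^2\rangle$, we then have

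$$\partial Z=\tfrac12(\xi-\xi^*Q),\qquad\partial D=-\xi^*M,\qquad D'=Z^*M .$$

Write $\xi Z^*=I+iJ$. From $(\xi Z^*)'=-\xi Z^*+\operatorname{Re}(\xi^*Z^*Q)$ we get $J=e^{-s}|Z_0|^2$ and $I'=-\partial|Z|^2$. As $I(0)=0$, it follows that $\partial\Phi=-I$.

Now let $F=\operatorname{Im}(Z\xi D^*)$, so that $F(0)=A(0)$ and

$$|Z|^2F=JA-IB.\tag{S5}$$

Differentiation gives

$$\begin{aligned}F'&=\operatorname{Im}\big[(-Z\xi+IQ)D^*+Z^2\xi M^*\big],\\ \partial B&=\operatorname{Im}\big[(-Z\xi+Z\xi^*Q)D^*+Z^2\xi M^*\big].\end{aligned}$$

Hence $F'-\partial B=J\operatorname{Re}(QD^*)=J(|D|^2+A)$. Combining this with (S5) and $\partial\Phi=-I$ gives

$$(e^{-\Phi}F)'-\partial(e^{-\Phi}B)=e^{-\Phi}J|D|^2\ge0 .$$

Multiply by $1-s/S$ and integrate by parts to obtain

$$A(0)\le XG+\frac1S\int_0^S|F|\,ds .$$

It remains to bound the integral. By (S5), $|F|\le J+|Z_0||B|/|Z|$. Since $B=\operatorname{Im}(Z^{*2}Q)$ and $|Q|\le1$,

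$$B^2/|Z|^2\le2\big[|Z|^2-\operatorname{Re}(Z^{*2}Q)\big]=-2(|Z|^2)' .$$

The Cauchy-Schwarz inequality now gives $S^{-1}\int_0^S|F|\,ds\le(1/S+\sqrt{2/S})|Z_0|^2$. ∎

### Proof of Theorem 2(a)

We may assume $\eta\le1$ and (3). By Theorem 1 we may also assume $\Gamma\le4(1+c^2)$. Put $\varepsilon=|\beta|\le|\kappa|$. Below, $C$ and the constants in $O(\cdot)$ depend only on $\bar c$.

Since $a=\Gamma\varepsilon^2/2$, we have $|b|=\varepsilon+O(\varepsilon^3)$ and $\beta^2=-\varepsilon^2+O(\varepsilon^3)$. Also $\operatorname{Im}\kappa=b-ca$. Therefore

$$\Delta=2\varepsilon^2\Big[\Gamma-\frac{c^2-1}2+O(\varepsilon)\Big].\tag{S6}$$

This is positive for small $\varepsilon$. By Lemmas 2 and 3, it suffices to prove (11) for each regular solution.

*Amplitude expansion.* By (12), after a further time shift, $|u_j|,|q_{jk}|\le C\varepsilon$. Write $f=\mathcal O_k$ if $\|f\|\le C\varepsilon^k\|H\|+C'$. Multiplying by a pointwise $O(\varepsilon)$ factor raises the index by one. By Young's inequality, $\dot f=-2f+\mathcal O_k$ implies $f=\mathcal O_k$.

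By (2), (7) and (13), the quantities $u_j$, $q_{jk}$, $\dot z_j$ and $d\hat d/dt$ are $\mathcal O_1$, and $\dot h=\mathcal O_2$. Moreover $\Lambda=2+O(\varepsilon)$. Equations (4) and (7) then show that both $u_j-\operatorname{Re}(hz_j^*)$ and $q_{jk}-\operatorname{Re}(h\hat d^*)$ satisfy $\dot f=-2f+\mathcal O_2$.

Let $\theta_j=\arg z_j$. Since $|z_j-v_j|\le|u_j|$, we have $H=Z+\mathcal O_1$. Hence

$$u_j=\operatorname{Re}(\kappa Zv_j^*)+\mathcal O_2,\qquad q_{jk}=\operatorname{Re}(\kappa Z\hat d^*)+\mathcal O_2.\tag{S7}$$

By Eq. (9), $\hat d^2=-v_jv_k+O(\varepsilon)$.

*Energy expansion.* Write $f\simeq g$ if

$$\Big|\int_0^T(f-g)\,dt\Big|\le C\varepsilon\|H\|^2+C'(1+\|H\|).$$

For example, $|H|^2\simeq|Z|^2$. Equation (S7) gives $\langle u_j/z_j\rangle=\frac12(\kappa^*Z^*+\kappa ZQ^*)+\mathcal O_2$. Using $\kappa=\omega\beta$ and $Z^2Q^*=|Z|^4+A-iB$, we obtain

$$2\varepsilon^{-2}\operatorname{Re}\big[\beta H\langle u_j/z_j\rangle\big]\simeq|Z|^2-|Z|^4-A-cB .$$

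Similarly, $\varepsilon^{-2}q_{jk}^2\simeq\frac12|\omega Z|^2+\frac12\operatorname{Re}(\omega^2Z^2v_j^*v_k^*)$. The uniform weights satisfy $\sum w_{jk}v_jv_k=Z^2-D/(N-1)$, so

$$\varepsilon^{-2}\sum w_{jk}q_{jk}^2\simeq\frac{1+c^2}2|Z|^2+\frac{1-c^2}2|Z|^4-\frac{(1-c^2)A+2cB}{2(N-1)} .$$

Substituting into Eq. (10) gives

$$\frac{\dot E}{\varepsilon^2}\simeq\Big[\Gamma-\frac{c^2-1}2(1-|Z|^2)-|Z|^2\Big]|Z|^2-\Big(1+\frac{c^2-1}{2(N-1)}\Big)A-c\,\frac{N-2}{N-1}B.\tag{S8}$$

The square bracket is $\Gamma$ minus a convex combination of $1$ and $(c^2-1)/2$, so it is at least $\eta$. The factor in parentheses lies between $3/4$ and $1+c^2$.

*Averaging.* By (2), (S7) and $a=O(\varepsilon^2)$,

$$\dot\theta_j=-cu_j+\operatorname{Im}(h/z_j)=|\omega|^2b\operatorname{Re}(Zv_j^*)+\mathcal O_2 .$$

Let $g(\theta)$ be smooth, with $|\partial g/\partial\theta_j|\le C_g|Z|/N$. Integrate $\dot g$ and divide by $|\omega|^2b$. Since $g$ is bounded and $|b|\ge\varepsilon/2$,

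$$\Big|\int_0^TXg\,dt\Big|\le CC_g\varepsilon\|H\|^2+C'(1+\|H\|).$$

Taking $g=|Z|^2$ gives $B\simeq0$, by (S4). Taking $g=G$ from Lemma 4 bounds $\int_0^TA\,dt$ from above. Then (S8) yields

$$\frac{E(T)-E(0)}{\varepsilon^2}\ge\big[\eta-CS^{-1/2}-C(1+C_S)\varepsilon\big]\|H\|^2-C'(1+\|H\|).$$

Choose $S$ large and then $\kappa_0$ small, both independently of $N$. The bracket becomes positive, which proves (11). ∎

### Proof of Theorem 2(b)

If $\Gamma<1-K$, synchrony is linearly stable and attracts an open set.

Otherwise, take $\kappa_0<\eta$, so that $K<\eta$. Then $1-K\le\Gamma\le\Gamma_c-\eta$ forces $\Gamma_c=(c^2-1)/2$. As $\Gamma$ is bounded, (S6) applies and gives $\Delta<0$ for small $\kappa_0$.

A splay state with $N\ge3$ has $\delta=0$. Its linearization maps onto the linear system (5), because radial perturbations produce any $P$ and tangential ones produce any $H$ with $P=0$. It therefore has an eigenvalue with positive real part.

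For $N=3$, every balanced state is a splay state. By the center-stable manifold theorem [9], each has a neighborhood such that the solutions remaining in it lie on a submanifold of positive codimension. The splay states form a compact set, so the solutions converging to one of them form a null set. ∎

## HISTORICAL NOTES

The linear stability of balanced states goes back to Hakim and Rappel [5], Nakagawa and Kuramoto [7], and Chabanol, Hakim and Rappel [6]. The fact that the stability region grows with $|\delta|$ is due to [5, 6]. Lemma 1 adds to it a standard Lyapunov argument for slowly varying linear systems.

León and Pazó [8] derived the second-order phase reduction of Eq. (1), whose first amplitude correction corresponds to the formula for $u_j$ in (S7). They showed that it reproduces the linear boundaries that make up $\Gamma_c$, which are tangent at $C_2^2=3$. They explored the competing states numerically.

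For sinusoidally coupled phase oscillators, Watanabe and Strogatz [10] found a Lyapunov function whose derivative is proportional to $|Z|^2$. The condition that no cluster contain half the population also appears there. On the unit circle, our $E$ reduces to a multiple of their function plus constants of motion of that model. Chen, Engelbrecht and Mirollo [11] showed that the two flows in Lemma 4 are the Hamiltonian and gradient flows of this function in a hyperbolic metric. That picture suggested our proof of the lemma.

Recent work on Stuart-Landau ensembles treats convergence to synchrony [12] and exact reductions for other forms of coupling [13]. We have not found the identity (10), Lemma 4, or either theorem in earlier work.

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

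[3] G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[4] E. R. Zajdela and D. M. Abrams, *Phase chimera states: frozen patterns of disorder*, arXiv:2308.06190.

[5] V. Hakim and W.-J. Rappel, Phys. Rev. A **46**, R7347 (1992).

[6] M.-L. Chabanol, V. Hakim and W.-J. Rappel, Physica D **103**, 273 (1997).

[7] N. Nakagawa and Y. Kuramoto, Prog. Theor. Phys. **89**, 313 (1993).

[8] I. León and D. Pazó, Phys. Rev. E **100**, 012211 (2019); arXiv:1907.02276.

[9] M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7.

[10] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[11] B. Chen, J. R. Engelbrecht and R. Mirollo, *Hyperbolic geometry of Kuramoto oscillator networks*, arXiv:1707.00713.

[12] K.-W. Chen and T.-Y. Hsiao, *Global complete synchronization in networks of identical Stuart-Landau oscillators*, arXiv:2601.10234.

[13] K. Tokunaga, *Exact low-dimensional reduction theory for populations of Stuart-Landau oscillators*, arXiv:2608.04000.
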